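# A short proof of the Glivenko and PSPACE theorems for integrally closed residuated lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gil-Férez, Lauridsen and Metcalfe proved that double negation maps every integrally closed residuated lattice homomorphically onto a lattice-ordered group. They deduced a Glivenko theorem, a cut-free calculus, and PSPACE-completeness of the equational theory. We give a short proof of all these statements. We construct the group first, after which the homomorphism property follows from three one-line inequalities. A single induction on terms then gives completeness and cut elimination together.

## 1. Introduction

A *residuated lattice* is a lattice with a monoid structure $(\cdot,e)$ and operations $\backslash,/$ such that
$$b\le a\backslash c\iff ab\le c\iff a\le c/b .$$
It follows that multiplication is monotone and distributes over joins. We write $a^*=a\backslash e$.

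A residuated lattice is *integrally closed* if it satisfies $x\backslash x\le e$ and $x/x\le e$. The reverse inequalities always hold. These algebras form a variety $\mathsf{IcRL}$. It contains the variety $\mathsf{LG}$ of lattice-ordered groups (ℓ-groups), in which $a\backslash b=a^{-1}b$ and $b/a=ba^{-1}$.

Following [7], a variety $\mathcal V$ has the *Glivenko property* with respect to $\mathcal W$ if, for all terms $s,t$,
$$\mathcal V\models e/(s\backslash e)\le e/(t\backslash e)\iff \mathcal W\models s\le t\iff \mathcal V\models (e/s)\backslash e\le (e/t)\backslash e .$$

**Theorem 1** (Gil-Férez, Lauridsen and Metcalfe [8]).

**(A)** *If $A$ is integrally closed, then $a^*=e/a$ for all $a\in A$, and $a\mapsto a^{**}$ is a homomorphism onto an ℓ-group $A^{**}$. The operations $\wedge,\backslash,/,e$ of $A^{**}$ are those of $A$. Its product and join are $(ab)^{**}$ and $(a\vee b)^{**}$.*

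**(B)** *Every variety $\mathcal V\subseteq\mathsf{IcRL}$ has the Glivenko property with respect to $\mathcal V\cap\mathsf{LG}=\{A^{**}:A\in\mathcal V\}$. If $\mathcal V$ is axiomatized within $\mathsf{IcRL}$ by inequalities $r\le e$, it is the largest variety of residuated lattices with this property. In particular, $\mathsf{IcRL}$ is the largest such variety for $\mathsf{LG}$.*

**(C)** *The calculus $S(\mathsf{LG})$ of Section 3 is sound and complete for $\mathsf{IcRL}$, with or without the cut rule. Cuts can be eliminated effectively.*

**(D)** *The equational theory of $\mathsf{IcRL}$ is decidable, and indeed PSPACE-complete.*

### The previous proof

The only earlier proof I know is that of [8]. It obtains (A) from the theory of nuclei [5], a lemma giving four alternative axiomatizations of $\mathsf{IcRL}$, and a separate computation for meets.

For (C), it proves completeness with a Lindenbaum–Tarski algebra. It then eliminates cuts by a double induction on cut terms and derivations, referring to [5] for all the cases that involve only standard rules.

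For (D), it uses Savitch's theorem, a negative-cone translation, and the complexity theorems for ℓ-groups [6] and integral residuated lattices [11].

### What is new

There are two simplifications.

1. **The group comes first.** We form the quotient by the relation $a^*=b^*$, using only product and join. This is Artin's classical quasi-equality from ideal theory (see [2, 3]). Once the quotient is known to be a group, preservation of the other three operations takes one line each. Neither nuclei nor alternative axiomatizations are needed for (A).

2. **No derivation is transformed.** We use the phase model and lemma of Okada [12], in the form familiar from [1, 4]. The usual argument shows that this model lies in the variety, and here that is false. The model has a top element, and in an integrally closed algebra a top element must satisfy $\top=\top\backslash\top=e$. This obstruction to completions is noted in [8]. We observe that the sets satisfying the conclusion of Okada's lemma form a subalgebra that *does* lie in the variety, simply by soundness. This replaces both the Lindenbaum–Tarski construction and the whole cut-reduction argument.

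The second argument uses nothing about groups, so it proves more at no extra cost. For a variety $\mathcal W$ of residuated lattices, let $\widehat{\mathcal W}\supseteq\mathcal W$ be the variety of residuated lattices that satisfy every inequality $r\le e$ valid in $\mathcal W$.

**Theorem 2.** *For every variety $\mathcal W$ of residuated lattices, the cut-free calculus $S(\mathcal W)$ is sound and complete for $\widehat{\mathcal W}$. The equational theory of $\widehat{\mathcal W}$ is decidable in polynomial space with an oracle for that of $\mathcal W$.*

Sections 2 and 3 use no outside results. Section 4 gives short direct proofs, by known methods, of the two complexity bounds that [8] draws from the literature. Only there do we quote anything: Holland's embedding theorem and the PSPACE-completeness of quantified Boolean formulas.

## 2. The group and the Glivenko property

### Proof of (A)

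If $ab\le e$, then $aba\le a$, so $ba\le a\backslash a=e$. Hence $ab\le e\iff ba\le e$, which says that $a^*=e/a$. Residuation now gives
$$(ac)^*=c\backslash a^*,\qquad (ca)^*=a^*/c,\qquad (a\vee c)^*=a^*\wedge c^* .$$
So the equivalence relation $a^*=b^*$ is compatible with product and join. Let $q:A\to G$ be the quotient map for $\cdot,\vee,e$. It is monotone because it preserves joins.

Since $(aa^*)^*=a^*\backslash a^*=e=e^*$, every element $q(a)$ has the right inverse $q(a^*)$. Thus $G$ is a group. Its multiplication distributes over joins, so inversion reverses the order. Therefore $G$ is an ℓ-group, with
$$g\wedge h=(g^{-1}\vee h^{-1})^{-1}=g(g\vee h)^{-1}h .$$

In $A$ we have
$$a(a\vee b)^*b\le a\wedge b,\qquad a^*b\le a\backslash b,\qquad ba^*\le b/a .$$
The first holds because $a(a\vee b)^*\le e$ and $(a\vee b)^*b\le e$. The other two hold because $aa^*\le e$ and $a^*a\le e$. Applying $q$ gives
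$$q(a)\wedge q(b)\le q(a\wedge b),\qquad q(a)^{-1}q(b)\le q(a\backslash b),\qquad q(b)q(a)^{-1}\le q(b/a).$$
For the reverse inequalities, apply $q$ to $a\wedge b\le a,b$, to $a(a\backslash b)\le b$, and to $(b/a)a\le b$. So $q$ is a homomorphism of residuated lattices onto an ℓ-group.

It remains to identify $q$ with double negation. We have
$$q(a)\le q(b)\iff (a\vee b)^*=b^*\iff b^*\le a^*\iff a\le b^{**}. \tag{1}$$
Since $q(b^{**})=q(b)$, the element $b^{**}$ is the largest in the class of $b$. Identifying each class with its largest element turns $G$ into $A^{**}$ and $q$ into $a\mapsto a^{**}$. The product and join are then as stated, and the unit is $e^{**}=e$. Finally, (1) gives
$$c\le(a\wedge b)^{**}\iff q(c)\le q(a)\wedge q(b)\iff c\le a^{**}\wedge b^{**},$$
$$c\le(a\backslash b)^{**}\iff q(a^{**}c)\le q(b)\iff c\le a^{**}\backslash b^{**},$$
and symmetrically for $/$. So these three operations are those of $A$. ∎

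### Proof of (B)

By (1), $q(a)\le q(b)$ iff $a^{**}\le b^{**}$, and $q(a)\le q(e)$ iff $a\le e$. Since $q$ is a surjective homomorphism,
$$A^{**}\models s\le t\iff A\models s^{**}\le t^{**}, \tag{2}$$
$$A^{**}\models r\le e\iff A\models r\le e. \tag{3}$$

Put $\mathcal W=\mathcal V\cap\mathsf{LG}$. Then $\mathcal W=\{A^{**}:A\in\mathcal V\}$, by (A) and because $A^{**}=A$ for an ℓ-group $A$. So (2) gives the Glivenko property.

Now suppose that $\mathcal V$ is axiomatized within $\mathsf{IcRL}$ by inequalities $r\le e$. The two axioms of $\mathsf{IcRL}$ also have this form, and all these axioms hold in $\mathcal W$. Hence $\widehat{\mathcal W}\subseteq\mathcal V$. By (3), $\mathcal V\subseteq\widehat{\mathcal W}$. So $\mathcal V=\widehat{\mathcal W}$, and in particular
$$\mathsf{IcRL}=\widehat{\mathsf{LG}}. \tag{4}$$

Let $\mathcal U$ be any variety with the Glivenko property with respect to $\mathcal W$. If $\mathcal W\models r\le e$, then $\mathcal U$ satisfies $r\le e/(r\backslash e)\le e/(e\backslash e)=e$. Thus $\mathcal U\subseteq\widehat{\mathcal W}=\mathcal V$. ∎

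## 3. The calculus: proof of Theorem 2

Fix a variety $\mathcal W$ of residuated lattices. Capital Greek letters denote *words*, that is, finite sequences of terms. The empty word is $\varepsilon$. A *sequent* $s_1,\dots,s_n\Rightarrow t$ is read as the inequality $s_1\cdots s_n\le t$, where the empty product is $e$.

A *context* $C$ is a triple $(\Gamma,\Pi,u)$, and $C[\Sigma]$ denotes the sequent $\Gamma,\Sigma,\Pi\Rightarrow u$.

The calculus $S(\mathcal W)$ has the axioms $t\Rightarrow t$ and the usual left and right rules:

$$
\begin{array}{ccc}
\text{Left rules}&\qquad&\text{Right rules}\\[1ex]
\dfrac{C[\varepsilon]}{C[e]}&&\dfrac{}{\varepsilon\Rightarrow e}\\[3ex]
\dfrac{C[s,t]}{C[s\cdot t]}&&\dfrac{\Gamma\Rightarrow s\quad\Delta\Rightarrow t}{\Gamma,\Delta\Rightarrow s\cdot t}\\[3ex]
\dfrac{C[s]}{C[s\wedge t]}\quad\dfrac{C[t]}{C[s\wedge t]}&&\dfrac{\Gamma\Rightarrow s\quad\Gamma\Rightarrow t}{\Gamma\Rightarrow s\wedge t}\\[3ex]
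\dfrac{C[s]\quad C[t]}{C[s\vee t]}&&\dfrac{\Gamma\Rightarrow s}{\Gamma\Rightarrow s\vee t}\quad\dfrac{\Gamma\Rightarrow t}{\Gamma\Rightarrow s\vee t}\\[3ex]
\dfrac{\Delta\Rightarrow s\quad C[t]}{C[\Delta,s\backslash t]}&&\dfrac{s,\Gamma\Rightarrow t}{\Gamma\Rightarrow s\backslash t}\\[3ex]
\dfrac{\Delta\Rightarrow s\quad C[t]}{C[t/s,\Delta]}&&\dfrac{\Gamma,s\Rightarrow t}{\Gamma\Rightarrow t/s}
\end{array}
$$

It has one further left rule:
$$\frac{C[\varepsilon]}{C[\Delta]}\quad\text{provided that }\Delta\Rightarrow e\text{ is valid in }\mathcal W. \tag{w}$$

We write $\vdash$ for derivability in $S(\mathcal W)$. The *cut rule*, which infers $C[\Delta]$ from $\Delta\Rightarrow s$ and $C[s]$, is not included. The calculus of [8] is exactly $S(\mathsf{LG})$ together with cut.

### Soundness

The usual rules and cut preserve validity in every residuated lattice, by monotonicity, residuation and distributivity over joins. Rule (w) preserves validity in $\widehat{\mathcal W}$ by the definition of $\widehat{\mathcal W}$. So derivable sequents are valid in $\widehat{\mathcal W}$, and hence in $\mathcal W$.

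### The phase model

Call a set of words *closed* if it is an intersection of sets of the form $[C]=\{\Sigma:{}\vdash C[\Sigma]\}$. For example,
$${\downarrow}t=\{\Sigma:{}\vdash\Sigma\Rightarrow t\}$$
is closed. Let $\overline X$ be the least closed set containing $X$.

Each left rule expresses a closure property of every $[C]$, and hence of every closed set $Z$. For instance, if $s\in Z$ and $t\in Z$, then $s\vee t\in Z$. If $\vdash\Delta\Rightarrow s$ and $t\in Z$, then $(\Delta,s\backslash t)\in Z$.

For sets of words, let $XY$ be the set of concatenations, and put
$$X\backslash Z=\{\Sigma:X\{\Sigma\}\subseteq Z\},\qquad Z/Y=\{\Sigma:\{\Sigma\}Y\subseteq Z\}.$$

**Lemma 3.** *The closed sets form a residuated lattice with these residuals, meet $X\cap Y$, join $\overline{X\cup Y}$, product $\overline{XY}$, and unit $E=\overline{\{\varepsilon\}}$.*

*Proof.* The lattice operations are those of any closure system. For any $X$, the set
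$$X\backslash[C]=\bigcap_{\Delta\in X}\{\Sigma:{}\vdash C[\Delta,\Sigma]\}$$
is closed. Taking intersections, $X\backslash Z$ is closed whenever $Z$ is. The same holds for $Z/Y$. For closed $Z$ and arbitrary $X,Y$,
$$Y\subseteq X\backslash Z\iff\overline{XY}\subseteq Z\iff X\subseteq Z/Y .$$
This is the residuation law. Since both residuals are closed, it also shows that $\overline{XY}$ is unchanged when $X$ or $Y$ is replaced by its closure. The monoid laws are therefore inherited from concatenation. ∎

Say that a term $t$ *names* a closed set $X$ if $t\in X\subseteq{\downarrow}t$.

**Lemma 4** (Okada's lemma). *The term $e$ names $E$. If $s$ names $X$ and $t$ names $Y$, then the terms*
$$s\cdot t,\quad s\wedge t,\quad s\vee t,\quad s\backslash t,\quad t/s$$
*name $\overline{XY}$, $X\cap Y$, $\overline{X\cup Y}$, $X\backslash Y$ and $Y/X$, respectively.*

*Proof.* In each case the left rule gives the membership and the right rule gives the inclusion. Since ${\downarrow}u$ is closed for every term $u$, it contains the closure of each of its subsets.

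- *Unit.* From $\varepsilon\in E$ we get $e\in E$. Also $\varepsilon\in{\downarrow}e$.
- *Product.* From $(s,t)\in XY$ we get $s\cdot t\in\overline{XY}$. Also $XY\subseteq({\downarrow}s)({\downarrow}t)\subseteq{\downarrow}(s\cdot t)$.
- *Meet.* From $s\in X$ and $t\in Y$ we get $s\wedge t\in X\cap Y$. Also $X\cap Y\subseteq{\downarrow}s\cap{\downarrow}t\subseteq{\downarrow}(s\wedge t)$.
- *Join.* Both $s$ and $t$ lie in $\overline{X\cup Y}$, so $s\vee t$ does. Also $X\cup Y\subseteq{\downarrow}s\cup{\downarrow}t\subseteq{\downarrow}(s\vee t)$.
- *Residuals.* If $\Delta\in X$, then $\vdash\Delta\Rightarrow s$, so $t\in Y$ gives $(\Delta,s\backslash t)\in Y$. Hence $s\backslash t\in X\backslash Y$. If $\Gamma\in X\backslash Y$, then $(s,\Gamma)\in Y\subseteq{\downarrow}t$, so $\Gamma\in{\downarrow}(s\backslash t)$. The case of $t/s$ is symmetric. ∎

So the closed sets that have a name form a subalgebra $B$. The next lemma is the key step.

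**Lemma 5.** $B\in\widehat{\mathcal W}$.

*Proof.* Suppose $\mathcal W\models r(x_1,\dots,x_k)\le e$. Let $X_1,\dots,X_k\in B$ have names $t_1,\dots,t_k$, and let $\Delta\in r(X_1,\dots,X_k)$. By Lemma 4, $\vdash\Delta\Rightarrow r(t_1,\dots,t_k)$. By soundness this sequent is valid in $\mathcal W$, and hence so is $\Delta\Rightarrow e$. Since $\varepsilon\in E$, rule (w) gives $\Delta\in E$. Thus $r(X_1,\dots,X_k)\subseteq E$. ∎

### Completeness

Each variable $x$ names ${\downarrow}x$, by the axiom $x\Rightarrow x$. Let $v$ be the valuation in $B$ with $v(x)={\downarrow}x$. By Lemma 4, every term $t$ names $v(t)$.

If $s_1,\dots,s_n\Rightarrow t$ is valid in $\widehat{\mathcal W}$, then it holds in $B$ by Lemma 5. Hence
$$(s_1,\dots,s_n)\in\overline{v(s_1)\cdots v(s_n)}\subseteq v(t)\subseteq{\downarrow}t ,$$
where for $n=0$ the first set is $E$. So the sequent is derivable.

### Proof search

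Let the *size* of a sequent be the number of occurrences of variables, constants and operation symbols in it. Discard the trivial instances of (w), those with $\Delta=\varepsilon$. Then every premise of a rule is smaller than its conclusion.

A sequent of size $n$ is the conclusion of $O(n^2)$ rule instances. These can be listed in polynomial time, using the oracle for the side condition of (w). Try each instance in turn and test its premises recursively. The recursion has depth at most $n$ and uses polynomial space at each level.

An equation $s\approx t$ is decided by testing $s\Rightarrow t$ and $t\Rightarrow s$. This proves Theorem 2. ∎

## 4. Complexity: proof of (C) and (D)

The first lemma is due to Galatos and Metcalfe [6]. Its proof is the diagram method of Holland and McCleary [10]. We use Holland's theorem [9]: *every ℓ-group embeds in the ℓ-group of order automorphisms of some chain, with pointwise lattice operations.*

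**Lemma 6.** *Deciding whether $\mathsf{LG}\models r\le e$ is in coNP.*

*Proof.* Rewrite the residuals using inverses, and push the inverses down to the variables. This turns $r$ into a term of linear size built by $\cdot,\wedge,\vee$ from $e$ and, say, $m$ occurrences of variables or their inverses.

By Holland's theorem, $r\le e$ fails in $\mathsf{LG}$ iff $\omega r>\omega$ for some point $\omega$ of a chain and some assignment of automorphisms, acting on the right, to the variables. Compute $\omega r$ by the rules
$$\alpha e=\alpha,\quad \alpha(st)=(\alpha s)t,\quad \alpha(s\wedge t)=\min(\alpha s,\alpha t),\quad \alpha(s\vee t)=\max(\alpha s,\alpha t).$$
Each variable occurrence is applied once, so at most $m+1$ points appear.

A failure therefore has a short certificate. It consists of a point $\omega\in\{0,\dots,m\}$ and a strictly increasing partial map on this set for each variable, such that the computation is defined and gives $\omega r>\omega$. Conversely, such maps extend piecewise linearly to automorphisms of $(\mathbb Q,\le)$, so every certificate yields a failure. ∎

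The second lemma uses an encoding in the style of Statman [13], Švejdar [15], and Horčík and Terui [11]. We use the theorem of Stockmeyer and Meyer [14]: *deciding the truth of $Q_1z_1\cdots Q_nz_n\,\varphi$, where each $Q_i\in\{\forall,\exists\}$ and $\varphi(z_1,\dots,z_n)$ is a Boolean formula in conjunctive normal form, is PSPACE-complete.*

**Lemma 7.** *The equational theory of $\mathsf{IcRL}$ is PSPACE-hard.*

*Proof.* Given such a formula, take variables $x_{i,0},x_{i,1},y_i$ for $1\le i\le n$, and put $p_{i,b}=x_{i,b}\wedge e$. Obtain $t_n$ from $\varphi$ by replacing the literals $z_i$ and $\neg z_i$ with $p_{i,1}$ and $p_{i,0}$. For $i=n,\dots,1$ put
$$t_{i-1}=\big((p_{i,0}\backslash y_i)\circ_i(p_{i,1}\backslash y_i)\big)\big/(t_i\backslash y_i),$$
where $\circ_i$ is $\wedge$ if $Q_i=\forall$ and $\vee$ if $Q_i=\exists$. The term $t_0$ has linear size. We show that the formula is true iff $\mathsf{IcRL}\models e\le t_0$.

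Call a binary string $w=b_1\dots b_i$ *winning* if $Q_{i+1}z_{i+1}\cdots Q_nz_n\,\varphi$ is true when $z_j=b_j$ for $j\le i$. The formula is true iff the empty string is winning.

*Truth implies validity.* Put $p_w=p_{i,b_i}\cdots p_{1,b_1}$. We show by downward induction on the length $i$ that, if $w$ is winning, then $p_w\le t_i$ in every residuated lattice.

For $i=n$, all factors of $p_w$ are below $e$. So $p_w$ is below each of its factors, and hence below each clause of $t_n$.

Now let $w$ be winning of length $i-1$. If $wb$ is winning, then $p_{i,b}\,p_w\le t_i$, and so
$$p_w\,(t_i\backslash y_i)\le p_{i,b}\backslash y_i .$$
This holds for both values of $b$ if $Q_i=\forall$, and for at least one if $Q_i=\exists$. Hence $p_w\le t_{i-1}$. For the empty string this reads $e\le t_0$.

*Validity implies truth.* Consider the tree of binary strings of length at most $n$. Its subsets that are closed under extension form a Heyting algebra. This is an integrally closed residuated lattice, with product $\cap$ and with the whole tree as $e$.

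Interpret $x_{i,b}$ as the set of strings that have $b$ in position $i$. For $i=n,\dots,1$, interpret $y_i$ as the value of $t_i$. This is possible because $t_i$ contains $y_j$ only for $j>i$. Under this valuation $t_i\backslash y_i=e$, so
$$t_{i-1}=(p_{i,0}\backslash t_i)\circ_i(p_{i,1}\backslash t_i).$$

We claim that every string of length $i$ in $t_i$ is winning. For $i=n$ this is the definition of $t_n$. If $w$ has length $i-1$ and lies in $p_{i,b}\backslash t_i$, then $wb\in p_{i,b}\cap(p_{i,b}\backslash t_i)\subseteq t_i$. With the choice of $\circ_i$, this gives the induction step. So if $e\le t_0$ holds, the empty string is winning. ∎

**Proof of (C) and (D).** By (4) and Theorem 2, $S(\mathsf{LG})$ is sound and complete for $\mathsf{IcRL}$. By Lemma 6, the oracle queries in the proof search can be answered in polynomial space. So the equational theory of $\mathsf{IcRL}$ is in PSPACE, and Lemma 7 shows that it is PSPACE-complete.

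Finally, cut is sound. Any sequent derived with cuts is therefore valid, and the proof search produces a cut-free derivation of it. This completes the proof of Theorem 1. ∎
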